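\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Complex phase retrieval from measurements with finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of $x_0\in\C^n$ or $x_0\in\R^n$ by PhaseLift from $m$ noisy measurements of $|\langle\xi^{(i)},x_0\rangle|^2$, where the vectors $\xi^{(i)}$ have i.i.d.\ entries. We determine exactly which distributions of finite variance allow uniform and stable recovery from $m=O(n)$ measurements. No moment beyond the second is needed, whereas earlier guarantees required subgaussian tails or more than four moments. For entries of constant modulus we show that all signals with $\|x_0\|_\infty\le\|x_0\|/\sqrt2$ are recovered from noiseless data. This constant is sharp and replaces the constant $1/81$ of Krahmer and St\"oger. We also prove that stable recovery of all signals asymptotically requires $n/\Var|\xi_1|$ measurements, which matches our upper bound for a large class of distributions. For subgaussian entries this gives, in high dimensions, the optimal dependence of the sample size and of the error bound on the parameters of the distribution.
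\end{abstract}

\section{Introduction}

In phase retrieval one observes
\begin{equation}\label{eq:model}
y_i=|\langle\xi^{(i)},x_0\rangle|^2+w_i,\qquad i\in[m],
\end{equation}
and wants to find the signal $x_0$ up to a global phase. The vectors $\xi^{(i)}\in\C^n$ are known and the noise $w\in\R^m$ is not. The problem arises whenever a detector records only intensities, as in diffraction imaging. For Gaussian vectors, the convex program PhaseLift recovers every signal stably from a number of measurements proportional to $n$ \cite{CSV,DH,CL}.

Other distributions with i.i.d.\ entries can fail for simple reasons. Entries of modulus one do not separate the standard basis vectors, and real entries do not separate a signal from its complex conjugate. Krahmer and Liu \cite{KL} showed, in the real case, that the first obstruction disappears for signals whose largest entry is small compared to their norm. Krahmer and St\"oger \cite{KS} extended this to complex subgaussian measurements. They left open whether their bounds are optimal in the parameters of the distribution, and they proposed heavy-tailed entries and entries in $\{0,1\}$ for further study. Huang and Li \cite{HL} recently treated entries with $4+\delta$ moments and non-constant modulus.

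In this paper we characterize the distributions of finite variance for which PhaseLift is stable with $O(n)$ measurements. We find the exact threshold for the size of the largest entry of the signal. We also prove upper and lower bounds on the number of measurements, which agree up to a universal factor in many cases.

The proofs in \cite{KS,HL} use the small-ball method \cite{KM} together with a bound on the operator norm of $\sum_i\pm\xi^{(i)}(\xi^{(i)})^*$. Such a bound is not available with two moments. We work instead with the square roots of the measurements. A Gaussian average reduces these to linear forms, so only the Euclidean norm of $\sum_i\pm\xi^{(i)}$ has to be controlled. To obtain the right order of magnitude, we weight each measurement by a function of a few of its coordinates. The lower bounds come from a resolvent construction of a false solution.

\section{Background}

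\subsection{Notation}

Throughout, $n\ge2$, and $\F\in\{\R,\C\}$ is the field of the signal. The measurement vectors may be complex in both cases, and $\langle\xi,x\rangle=\xi^*x$. We write $\mathcal S^n$ for the Hermitian $n\times n$ matrices, and $\|Z\|_1$, $\|Z\|_{HS}$, $\|Z\|$ for the trace, Hilbert--Schmidt and operator norms. For $Z\in\mathcal S^n$ let $Z_+$ and $Z_-$ be its positive and negative parts, and let $|Z|=Z_++Z_-$. We put
\[
Z^\circ=Z-\diag(Z),\qquad N(Z)=|\Tr Z|+\|Z^\circ\|_{HS}.
\]
The letters $C,c$ denote positive universal constants which may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$.

\subsection{PhaseLift}

Let $\A(Z)=\big((\xi^{(i)})^*Z\xi^{(i)}\big)_{i=1}^m$. As in \cite{KS}, we consider the program
\begin{equation}\label{eq:SDP}
\text{minimize }\ \|\A(X)-y\|_{\ell_1}\quad\text{over all }X\in\F^{n\times n}\text{ with }X\succeq0 .
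\end{equation}
For $0<\mu\le1$ let
\[
\X_\mu=\{x\in\F^n\setminus\{0\}:\ \|x\|_\infty\le\mu\|x\|\},
\]
so that $\X_1$ contains all nonzero signals. For a set $\X$ of signals, let $\Lambda(\X)$ be the smallest $\Lambda\ge0$ such that
\[
\|\hat X-x_0x_0^*\|_1\le\Lambda\,\frac{\|w\|_{\ell_1}}{m}
\]
for all $x_0\in\X$, all $w\in\R^m$ and all minimizers $\hat X$ of \eqref{eq:SDP}. If there is no such number, we set $\Lambda(\X)=\infty$. An upper bound on the random variable $\Lambda(\X)$ is thus a uniform and stable recovery guarantee.

\subsection{Measurements with finite variance}

The $\xi^{(i)}$ are independent copies of a vector $\xi$ with i.i.d.\ entries satisfying $\E|\xi_1|^2=1$. Except in Theorem \ref{thm:char}, we also assume $\E\xi_1=0$. Our bounds involve two numbers in $[0,1]$,
\[
\gamma=\Var|\xi_1|=1-(\E|\xi_1|)^2,\qquad
\nu=\min_{\omega\in\F,\ |\omega|=1}\E\,\frac{\big(\re(\omega\overline{\xi_1}\xi_2)\big)^2}{1+|\xi_1|^2+|\xi_2|^2}.
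\]
They quantify the two obstructions above. Clearly $\gamma=0$ if and only if $|\xi_1|=1$ almost surely. Moreover,
\begin{equation}\label{eq:pseudo}
\E\big(\re(\omega\overline{\xi_1}\xi_2)\big)^2=\tfrac12\big(1+\re(\omega^2)\,|\E\xi_1^2|^2\big),
\end{equation}
so $\nu=0$ if and only if $\F=\C$ and $|\E\xi_1^2|=1$. Lower order terms will depend on the tail function
\[
\tau(R)=\E|\xi_1|^2\one_{\{|\xi_1|>R\}},
\]
which tends to zero as $R\to\infty$. We call $\xi_1$ $K$-subgaussian if $\E\exp(|\xi_1|^2/K^2)\le2$. This forces $K\ge1$.

\subsection{Previous work}

Real subgaussian entries with $\E\xi_1^4>1$ were treated in \cite{CCG}. In \cite{KL} this condition was replaced by the restriction to $\X_\mu$, with $\mu$ depending on the distribution. The complex result reads as follows.

\begin{theorem}[{\cite[Theorem 2]{KS}}]\label{thm:KS}
Let $\F=\C$, and let $\xi_1$ be $K$-subgaussian with $|\E\xi_1^2|^2\le1-\beta$, where $0<\beta<1$. If $m\ge CK^{20}\beta^{-5/2}n$, then $\Lambda(\X_{1/81})\le CK^8\beta^{-5/2}$ with probability at least $1-O(\exp(-cm\beta^4/K^{16}))$. If also $\E|\xi_1|^4\ge1+\beta$, the same holds for $\Lambda(\X_1)$.
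\end{theorem}

Nonconvex methods for subgaussian measurements are analyzed in \cite{PHLH,McRae}. The weakest tail assumption for \eqref{eq:SDP} known to us is that of Huang and Li \cite{HL}. They prove recovery from $O(n)$ measurements if $\E|\xi_1|^{4+\delta}<\infty$, $\E|\xi_1|^4>1$ and $|\E\xi_1^2|<1$, with a failure probability that contains polynomial terms in $1/m$. Their results also cover matrices of higher rank, which we do not consider.

Abdalla, de Dios Pont, Ramos and Taylor \cite{ADRT} characterized stable phase retrieval in the $L_2$-span of independent real random variables by two-sided bounds on their $L_1$-norms. Their theorem needs only two moments. It concerns the full distribution, however, and does not address finite samples or the convex relaxation.

\section{Main results}

\subsection{Recovery guarantees}

Our first result says that a second moment suffices, and it identifies all obstructions.

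\begin{theorem}\label{thm:char}
Let $\E|\xi_1|^2=1$ and $0<\mu\le1$. The following statements are equivalent.
\begin{enumerate}
\item There are $A,B>0$ such that, for $m=\lceil An\rceil$, we have $\Prob(\Lambda(\X_\mu)\le B)\to1$ as $n\to\infty$.
\item We have $\E\xi_1=0$. If $\F=\C$, then $|\E\xi_1^2|<1$. If $|\xi_1|=1$ almost surely, then $\mu<1/\sqrt2$.
\end{enumerate}
\end{theorem}

In particular, a dimension-free bound in the trace norm is false for entries in $\{0,1\}$. The positive part of Theorem \ref{thm:char} has the following quantitative form.

\begin{theorem}\label{thm:main}
For every $\theta\in(0,1]$ there is a number $D$, depending only on $\theta$ and on an upper bound for the function $\tau$, with the following property. If
\begin{equation}\label{eq:m}
m\ge C\,\frac n\theta+D\log n,
\end{equation}
then each of the following statements holds with probability at least $1-e^{-m/D}$.
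\begin{enumerate}
\item If $\theta\le\min\{\gamma,\nu\}$, then $\Lambda(\X_1)\le C/\theta$.
\item If $\mu<1/\sqrt2$ and $\theta\le(1-2\mu^2)\nu$, then $\Lambda(\X_\mu)\le C/\theta$.
\item If $\gamma=0$ and $\theta\le\nu$, then
\[
\Lambda(\X_\mu)\le\frac{C}{\theta\sqrt{1-2\mu^2}}\qquad\text{for all }\mu<1/\sqrt2,
\]
and for every $x_0\in\X_{1/\sqrt2}$ the matrix $x_0x_0^*$ is the only minimizer of \eqref{eq:SDP} when $w=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The range in the third statement cannot be enlarged. If $|\xi_1|=1$, then
\begin{equation}\label{eq:xeps}
x_\varepsilon=(1+\varepsilon,1-\varepsilon,0,\dots,0)
\end{equation}
and $x_{-\varepsilon}$ give the same measurements. For any $\mu>1/\sqrt2$, both lie in $\X_\mu$ when $\varepsilon$ is small.
\end{remark}

\subsection{Lower bounds}

Let $p=\Prob(\xi_1\ne0)$. The next theorem bounds the number of measurements from below for every distribution.

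\begin{theorem}\label{thm:lower}
Suppose that $\xi_1$ takes values in $\F$. If $n\to\infty$ and $m/n\to T$, where
\[
0<T<\max\{1/\gamma,\,1/p\},
\]
then $\Lambda(\X_1)\to\infty$ in probability.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:lower} determine the asymptotic number of measurements up to a universal factor whenever $\nu\gtrsim\min\{\gamma,p\}$. For example, let $\xi_1$ be real and $\F=\R$, or let $\xi_1$ be rotation invariant and $\F=\C$. The Cauchy--Schwarz inequality gives $\nu\ge(1-\gamma)^2/6$. So for all such distributions with $\E|\xi_1|\ge1/10$, say, the answer is of order $n/\Var|\xi_1|$. For random signs that are kept with probability $p$ and normalized, we have $\gamma=1-p$ and $\nu=p/(p+2)$ over $\R$. The answer is then of order $n/(p(1-p))$.

\subsection{Subgaussian measurements}

We now return to the setting of Theorem \ref{thm:KS}.

\begin{theorem}\label{thm:subg}
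Let $\F=\C$, $0<\beta<1$ and $L=K^2\log(eK/\beta)$. In the first two statements, let $\xi_1$ be $K$-subgaussian with $|\E\xi_1^2|^2\le1-\beta$. Let $\X=\X_{7/10}$, or let $\X=\X_1$ and assume in addition that $\E|\xi_1|^4\ge1+\beta$.
\begin{enumerate}
\item If $n\ge n_0(K,\beta)$ and $m\ge CLn/\beta$, then $\Lambda(\X)\le CL/\beta$ with probability at least $1-e^{-m/D}$, where $D=D(K,\beta)$.
\item For every $n$, if $m\ge CL^3n/\beta^2$, then $\Lambda(\X)\le CL^{3/2}/\beta$ with probability at least $1-\exp(-cm\beta^2/L^4)$.
\item For every $K\ge2$ there is a $K$-subgaussian distribution with $\E\xi_1^2=0$ and $\E|\xi_1|^4\ge1+\beta$ which has the following two properties. If $m/n\to T\in(0,L/(2\beta))$, then $\Lambda(\X_1)\to\infty$ in probability. For all $m$ and $n$, we have $\Lambda(\X_1)\ge L/(4\beta)$ with probability at least $1/2$.
\item Let $\mu<1/\sqrt2$, $k=\lceil\mu^{-2}\rceil$ and $\beta\le1/(8k^2)$. There is a distribution with $|\xi_1|=1$ and $|\E\xi_1^2|^2=1-\beta$ such that $\Lambda(\X_\mu)\to\infty$ in probability if $m/n\to T\in(0,1/(8k^2\beta))$.
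\end{enumerate}
\end{theorem}

The second statement improves all the bounds of Theorem \ref{thm:KS} in every dimension. The first and third show that, for the recovery of all signals in high dimensions, the optimal replacement for both $K^{20}\beta^{-5/2}$ and $K^8\beta^{-5/2}$ is
\[
K^2\beta^{-1}\log(eK/\beta).
\]
For entries of modulus one, \eqref{eq:pseudo} gives $\nu\ge\beta/6$. So Theorem \ref{thm:main} asks for $Cn/\beta$ measurements when $n$ is large, and the fourth statement shows that this order is optimal for fixed $\mu$. For $\F=\R$, the first two statements hold with the same proof and without the condition on $\E\xi_1^2$.

\begin{remark}
Our results are incomplete in three respects. If $\nu$ is much smaller than both $\gamma$ and $p$, there is a gap between Theorems \ref{thm:main} and \ref{thm:lower}. We make no attempt to optimize $D$ and $n_0$. Finally, our lower bounds on $m$ concern stable recovery, and noiseless recovery may need fewer measurements.
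\end{remark}

\section{Proof of main results}

\subsection{Proof of Theorem \ref{thm:main}}

We call $Z$ \emph{admissible} for $\X$ if $Z=X-x_0x_0^*\ne0$ with $x_0\in\X$, $X\in\F^{n\times n}$ and $X\succeq0$. The following reduction is standard; compare \cite[Lemma 1]{KS}.

\begin{lemma}\label{lem:reduction}
Let $\Gamma$ be the supremum of $m\|Z\|_1/\|\A(Z)\|_{\ell_1}$ over all $Z$ admissible for $\X$. Then $\Gamma\le\Lambda(\X)\le2\Gamma$.
\end{lemma}

\begin{proof}
If $X$ is a minimizer, then $\|\A(Z)-w\|_{\ell_1}\le\|w\|_{\ell_1}$, and hence $\|\A(Z)\|_{\ell_1}\le2\|w\|_{\ell_1}$. Conversely, any feasible $X$ is a minimizer for the noise $w=\A(Z)$.
\end{proof}

We bound $\Gamma$ in three steps. The first is deterministic and is proved in Section \ref{sec:geometry}.

\begin{lemma}\label{lem:geometry}
Let $Z$ be admissible for $\X_\mu$.
\begin{enumerate}
\item We have $\|Z\|_1\le|\Tr Z|+2\|Z^\circ\|_{HS}+2\max_j|Z_{jj}|$.
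\item If $\mu\le1/\sqrt2$, then $N(Z)>0$, and
\[
\sqrt{1-2\mu^2}\,\|Z\|_1\lesssim N(Z),\qquad \|Z^\circ\|_1\lesssim N(Z).
\]
\end{enumerate}
\end{lemma}

The second moment of $\xi^*Z\xi$ may be infinite, so we need a substitute for it. For $Z\in\mathcal S^n$ with $\|Z\|_1=1$, define
\[
F_Z(\xi)=\frac{\xi^*Z\xi}{\sqrt{1+\xi^*|Z|\xi}},\qquad \alpha(Z)=\E F_Z(\xi)^2 .
\]
Since $|\xi^*Z\xi|\le\xi^*|Z|\xi$, we have
\begin{equation}\label{eq:Fq}
\max\{|F_Z|,F_Z^2\}\le|\xi^*Z\xi| .
\end{equation}
The next lemma, proved in Section \ref{sec:population}, bounds $\alpha(Z)$ from below.

\begin{lemma}\label{lem:population}
If $Z\in\mathcal S^n\cap\F^{n\times n}$ and $\|Z\|_1=1$, then
\[
\alpha(Z)\gtrsim(\Tr Z)^2+\gamma\max_jZ_{jj}^2+\nu\|Z^\circ\|_{HS}^2 .
\]
\end{lemma}

The last step passes from the distribution to the sample. It places no restriction on the rank or the signature of $Z$, and it is proved in Section \ref{sec:transfer}.

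\begin{lemma}\label{lem:transfer}
For every $\alpha_0\in(0,1]$ there is a number $D$, depending only on $\alpha_0$ and on an upper bound for $\tau$, with the following property. If $m\ge Cn/\alpha_0+D\log n$, then with probability at least $1-e^{-m/D}$,
\[
\frac1m\|\A(Z)\|_{\ell_1}\ge c\,\alpha_0\qquad\text{for all }Z\in\mathcal S^n\text{ with }\|Z\|_1=1\text{ and }\alpha(Z)\ge\alpha_0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event of Lemma \ref{lem:transfer} with $\alpha_0=c\theta$. In the first two cases, Lemmas \ref{lem:geometry} and \ref{lem:population} give
\begin{equation}\label{eq:alphatheta}
\alpha(Z/\|Z\|_1)\ge c\theta\qquad\text{for all admissible }Z.
\end{equation}
Hence $\Gamma\lesssim1/\theta$, and Lemma \ref{lem:reduction} applies.

In the third case, let $Z$ be admissible for $\X_\mu$ with $\mu\le1/\sqrt2$, and put $Z'=Z^\circ+(\Tr Z)I/n$. All entries of the $\xi^{(i)}$ have modulus one, so $\A(Z')=\A(Z)$. Moreover $N(Z')=N(Z)$, and Lemma \ref{lem:geometry} gives $\|Z'\|_1\asymp N(Z)>0$. By Lemma \ref{lem:population}, $\alpha(Z'/\|Z'\|_1)\ge c\theta$. Therefore
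\[
\frac1m\|\A(Z)\|_{\ell_1}\gtrsim\theta N(Z)>0 .
\]
This proves uniqueness for $w=0$. The bound on $\Lambda(\X_\mu)$ follows from Lemmas \ref{lem:geometry} and \ref{lem:reduction}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}

The second statement implies the first by Theorem \ref{thm:main}. For the converse we apply Lemma \ref{lem:reduction} in three cases, taking $n\ge\mu^{-2}$.

Suppose that $a=\E\xi_1\ne0$. Let $x_0=(1,\dots,1)/n$ and $Z=|a|^2I/n-x_0x_0^*$. Then $\|Z\|_1\ge|\Tr Z|\to|a|^2$. By the law of large numbers,
\[
\E|\xi^*Z\xi|=\E\,\bigg|\frac{|a|^2}{n}\sum_j|\xi_j|^2-\Big|\frac1n\sum_j\xi_j\Big|^2\bigg|\longrightarrow0 .
\]
So $\Lambda(\X_\mu)\to\infty$ in probability, however $m$ is chosen.

Suppose that $\F=\C$ and $|\E\xi_1^2|=1$. Then $\xi_1$ lies on a fixed real line through the origin. As observed in \cite{KS}, the signal $(\mathrm i,1,\dots,1)$ and its conjugate then give the same measurements, so $\Lambda(\X_\mu)=\infty$.

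Finally, suppose that $|\xi_1|=1$ and $\mu\ge1/\sqrt2$. With $x_\varepsilon$ as in \eqref{eq:xeps} and $\varepsilon>0$, the matrix $Z=x_\varepsilon x_\varepsilon^*-x_0x_0^*$ is admissible. It satisfies $\|Z\|_1\ge2\varepsilon$ and $|\xi^*Z\xi|\le4\varepsilon^2$. Letting $\varepsilon\to0$ gives $\Lambda(\X_\mu)=\infty$.\qed

\subsection{Proof of Theorem \ref{thm:lower}}

We will reproduce the measurements of $e_1$ with a matrix that ignores the first coordinate. This is a version of the ellipsoid fitting problem of \cite{SCPW,SPW} with non-constant right-hand sides. The following lemma, proved in Section \ref{sec:fitting}, solves it approximately.

\begin{lemma}\label{lem:fitting}
Let $\zeta^{(1)},\dots,\zeta^{(m)}\in\C^d$ be independent, with i.i.d.\ entries distributed as $\xi_1$. Let $t_1,\dots,t_m$ be independent copies of a random variable $t\ge0$ with $\E t^2<\infty$, independent of the $\zeta^{(i)}$. Suppose that $m/d\to T\in(0,\infty)$ and that $T\,\E(1-st)^2<1$ for some $s>0$. Then there are random matrices $X\succeq0$ such that
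\[
\E\,\frac1m\sum_{i=1}^m\big|(\zeta^{(i)})^*X\zeta^{(i)}-t_i^2\big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $T<1/\gamma$. Take $t_i=|\xi^{(i)}_1|$, and let $\zeta^{(i)}$ consist of the other $n-1$ coordinates of $\xi^{(i)}$. For $s=\E|\xi_1|$ we have $\E(1-st)^2=\gamma$, so Lemma \ref{lem:fitting} applies. If $\F=\R$, we replace $X$ by its real part, which has the same quadratic form on real vectors. Extend $X$ by a zero first row and column. Then $Z=X-e_1e_1^*$ is admissible, $\|Z\|_1\ge1$, and $\|\A(Z)\|_{\ell_1}/m\to0$ in probability. Lemma \ref{lem:reduction} gives the claim.

Let $T<1/p$. With probability tending to one, at most $n-2$ of the $\xi^{(i)}$ have a nonzero first entry. Choose a unit vector $v\in\F^n$ orthogonal to these vectors and to $e_1$. Then $Z=(e_1+\varepsilon v)(e_1+\varepsilon v)^*-e_1e_1^*$ satisfies $\|Z\|_1\ge\varepsilon$ and $\A(Z)=\varepsilon^2\A(vv^*)$. Hence $\Lambda(\X_1)=\infty$.
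\end{proof}

\subsection{Proof of Theorem \ref{thm:subg}}

\emph{First statement.} For a large universal constant $C_0$, the subgaussian assumption gives
\[
\E(1+|\xi_1|^4)\one_{\{|\xi_1|^2>C_0L\}}\le\beta/8 .
\]
The expectation in \eqref{eq:pseudo} is at least $\beta/2$. The event that $\max\{|\xi_1|^2,|\xi_2|^2\}>C_0L$ contributes at most $\beta/4$ to it. Thus $\nu\gtrsim\beta/L$. If $\E|\xi_1|^4\ge1+\beta$, the same truncation gives
\[
\gamma\ge1-\E|\xi_1|=\frac12\,\E\frac{(|\xi_1|^2-1)^2}{(|\xi_1|+1)^2}\gtrsim\frac\beta L .
\]
Now apply Theorem \ref{thm:main} with $\theta=c\beta/L$. The function $\tau$ is bounded in terms of $K$, and the term $D\log n$ in \eqref{eq:m} is absorbed for $n\ge n_0(K,\beta)$.

\emph{Second statement.} Let $Z$ be an admissible matrix normalized to $\|Z\|_1=1$. By \eqref{eq:alphatheta}, $\alpha(Z)\gtrsim\beta/L$. The form $\xi^*|Z|\xi$ is a convex combination of terms $|u^*\xi|^2$ with $\|u\|=1$, and each $u^*\xi$ is $CK$-subgaussian. Jensen's inequality therefore gives $\E\exp(cF_Z^2/K^2)\le2$. For $M=C\sqrt L$, the function $h_Z=\min\{|F_Z|,M\}$ thus satisfies $\E h_Z^2\gtrsim\beta/L$, and so $\E h_Z\gtrsim\beta/L^{3/2}$. Apply Lemma \ref{lem:deviation} below with $\lambda=1$ and $t=c\beta/L^{3/2}$. Together with \eqref{eq:Fq}, it gives $\|\A(Z)\|_{\ell_1}/m\gtrsim\beta/L^{3/2}$ for all such $Z$, with the stated probability.

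\emph{Third statement.} Here $L\ge K^2\log(2e)>6$. Put
\[
\rho=\frac{\beta}{(L-1)^2}\le\frac{2\beta}{L^2},\qquad a=\frac{1-\rho L}{1-\rho}\in(0,1).
\]
Let $\xi_1$ be rotation invariant, with $|\xi_1|^2=L$ with probability $\rho$ and $|\xi_1|^2=a$ otherwise. Then $\E|\xi_1|^2=1$ and $\Var|\xi_1|^2=\beta/(1-\rho)\ge\beta$. Also
\[
\E\exp(|\xi_1|^2/K^2)\le e^{1/4}+2eK/L^2<2 .
\]
We have $\gamma\le\E(|\xi_1|-\sqrt a)^2\le\rho L\le2\beta/L$, so Theorem \ref{thm:lower} gives the first property. The admissible matrix $Z=e_1e_1^*-e_2e_2^*$ has $\|Z\|_1=2$ and $\E|\xi^*Z\xi|\le2\rho L\le4\beta/L$. Markov's inequality and Lemma \ref{lem:reduction} give the second property.

\emph{Fourth statement.} Let $\xi_1=\pm\sqrt{1-b^2}\pm\mathrm ib$ with independent signs, where $b>0$, $b^2\le1/2$ and $4b^2(1-b^2)=\beta$. Then $|\E\xi_1^2|^2=1-\beta$ and $b^2\le\beta/2$. Put $u=e_2+\dots+e_k$ and $x_0=e_1+\mathrm iu\in\X_\mu$. Since $|\im(\xi_1\overline{\xi_j})|\le2b$, we can write
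\[
|\xi^*x_0|^2=|\xi^*u|^2+t^2\qquad\text{with }t\ge0\text{ and }|t^2-1|\le4kb\le1 .
\]
Here $t$ depends only on $\xi_1,\dots,\xi_k$, and $\E(1-t)^2\le8k^2\beta$. Apply Lemma \ref{lem:fitting} to the other $n-k$ coordinates, and extend the resulting matrix $X$ by zero. Then $Z=uu^*+X-x_0x_0^*$ is admissible, $Z_{11}=-1$, and $\|\A(Z)\|_{\ell_1}/m\to0$ in probability.\qed

\section{Proof of Lemma \ref{lem:geometry}}\label{sec:geometry}

The matrix $Z=X-x_0x_0^*$ has at most one negative eigenvalue, because it is nonnegative on $x_0^\perp$. Thus $\|Z\|_1\le\Tr Z+2\|Z\|$, which gives the first statement.

For the second statement we use the dual certificate of Saunderson, Chandrasekaran, Parrilo and Willsky \cite{SCPW}, who found the coherence threshold $1/2$ for minimum trace factor analysis. We need a bound on this certificate that is uniform up to and including the threshold.

Let $x=x_0/\|x_0\|$, $r_j=|x_j|^2\le1/2$ and $\Pi=I-xx^*$. We claim that there are $s\in[1,2]$ and $d_j\ge0$ with
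\begin{equation}\label{eq:d}
(1-2r_j)d_j=(2-s)r_j\quad\text{for all }j,\qquad\sum_jr_jd_j=s-1 .
\end{equation}
If all $r_j<1/2$, take $s=(1+2\sigma)/(1+\sigma)$ with $\sigma=\sum_jr_j^2/(1-2r_j)$, and define $d_j$ by the first equation. Otherwise take $s=2$, set $d_j=2$ for one index with $r_j=1/2$, and set all other $d_j$ to zero.

For $r_j\le1/4$ the first equation gives $d_j\le2r_j$. For $r_j>1/4$ the second gives $d_j\le1/r_j\le16r_j$. Hence $\sum_jd_j\le16$. Let
\[
Y=\Pi\big(I+\diag(d_1,\dots,d_n)\big)\Pi .
\]
Then $Y\succeq\Pi$ and $\|Y-I\|_{HS}\le17$. By \eqref{eq:d}, $Y_{jj}=(1+d_j)(1-2r_j)+sr_j=1$ for all $j$. The matrix $H=\Pi Z\Pi=\Pi X\Pi$ is positive semidefinite, so
\[
\|H\|_1\le\Tr(YH)=\Tr(YZ)=\Tr Z+\Tr\big((Y-I)Z^\circ\big)\le17N(Z).
\]
If $N(Z)=0$, then $H=0$, so $X$ is a multiple of $xx^*$. Then $\Tr Z=0$ forces $Z=0$, which was excluded.

Now write $Z=E+W$, where
\[
E=H+(\Tr Z-\Tr H)xx^*,\qquad W=xv^*+vx^*,\qquad v=\Pi Zx\perp x .
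\]
We have $\|E\|_1\lesssim N(Z)$, and hence $\|E^\circ\|_1\lesssim N(Z)$ and $\|W^\circ\|_{HS}\lesssim N(Z)$. As in the analysis of uniqueness in \cite{KL}, flatness keeps $W$ away from the diagonal:
\[
\|W^\circ\|_{HS}^2=2\|v\|^2-4\sum_j\big(\re(x_j\overline{v_j})\big)^2\ge2(1-2\mu^2)\|v\|^2 .
\]
Since $\|W\|_1=2\|v\|$, this proves $\sqrt{1-2\mu^2}\,\|Z\|_1\lesssim N(Z)$.

Finally, let $P$ be the coordinate projection onto a uniformly random subset of $[n]$, and let $W_P=PW(I-P)+(I-P)WP$. Then $W^\circ=2\,\E W_P$. Each $W_P$ has rank at most $4$ and satisfies $\|W_P\|_{HS}\le\|W^\circ\|_{HS}$. Therefore $\|W^\circ\|_1\le4\|W^\circ\|_{HS}\lesssim N(Z)$, and so $\|Z^\circ\|_1\lesssim N(Z)$.\qed

\section{Proof of Lemma \ref{lem:population}}\label{sec:population}

We test $q=\xi^*Z\xi$ against functions which isolate the trace, one diagonal entry, and the off-diagonal part. Related test functions for individual coefficients are used in \cite{ADRT}. For every bounded real function $\lambda=\lambda(\xi)$, the Cauchy--Schwarz inequality and $\Tr|Z|=1$ give
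\begin{equation}\label{eq:test}
(\E\lambda q)^2\le\alpha(Z)\,\E\lambda^2(1+\xi^*|Z|\xi)\le\alpha(Z)\Big(\E\lambda^2+\sup_{\|u\|=1}\E\lambda^2|u^*\xi|^2\Big).
\end{equation}
The choice $\lambda=1$ gives $(\Tr Z)^2\le2\alpha(Z)$.

\emph{Diagonal entries.} Assume $\gamma>0$, and fix $j$. Let
\[
\lambda=\frac{|\xi_j|^2-a}{1+|\xi_j|^2},
\]
where $a>0$ is chosen so that $\E\lambda=0$. Then
\[
\kappa:=\E\lambda^2(1+|\xi_j|^2)=\E\lambda(|\xi_j|^2-a)=\E\lambda|\xi_j|^2=\E\lambda(1+|\xi_j|^2)=1-a .
\]
In particular $a\le1$, and so $(|\xi_j|+\sqrt a)^2\ge a(1+|\xi_j|^2)$. It follows that
\[
\kappa\ge a\,\E(|\xi_j|-\sqrt a)^2\ge(1-\kappa)\gamma,
\]
and hence $\kappa\ge\gamma/2$. By independence and centering, $\E\lambda q=\kappa Z_{jj}$, and $\E\lambda^2\xi\xi^*$ is a diagonal matrix with entries at most $\kappa$. Now \eqref{eq:test} gives $\alpha(Z)\ge\kappa Z_{jj}^2/2\ge\gamma Z_{jj}^2/4$.

\emph{Off-diagonal entries.} Let $\E_j$ denote integration over $\xi_j$. For $j\ne k$ put
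\[
q_{jk}=\re(Z_{jk}\overline{\xi_j}\xi_k),\qquad\rho_{jk}=1+|\xi_j|^2+|\xi_k|^2,\qquad\phi_{jk}=(1-\E_j)(1-\E_k)\frac{q_{jk}}{\rho_{jk}} .
\]
These quantities are symmetric in $j$ and $k$, and $\phi_{jk}$ is bounded. Let
\[
\lambda=\sum_{j<k}\phi_{jk},\qquad s=\sum_{j<k}\E\frac{q_{jk}^2}{\rho_{jk}}\ge\frac\nu2\|Z^\circ\|_{HS}^2 .
\]
Both $\phi_{jk}$ and $q_{jk}$ have mean zero in each of their two variables. Hence $\E\lambda q=2s$. For any bounded $\phi=\phi(\xi_j,\xi_k)$,
\[
\E(\E_j\phi)^2\rho_{jk}=\E(\E_j\phi)^2(2+|\xi_k|^2)\le2\,\E\phi^2\rho_{jk}.
\]
Applying this to both variables yields $\sum_{j<k}\E\phi_{jk}^2\rho_{jk}\lesssim s$. By orthogonality, $\E\lambda^2\lesssim s$.

For a unit vector $u$, split
\[
\lambda\,u^*\xi=\sum_l\ \sum_{\substack{j<k\\ j,k\ne l}}\overline{u_l}\,\xi_l\phi_{jk}+\sum_l\overline{u_l}\,\xi_l\sum_{k\ne l}\phi_{lk}=:\Sigma_1+\Sigma_2 .
\]
In $\Sigma_1$, terms with different sets $\{j,k,l\}$ are orthogonal, and each set carries three terms. Thus $\E|\Sigma_1|^2\le3\,\E\lambda^2\lesssim s$. For $\Sigma_2$, we use the Cauchy--Schwarz inequality in $l$, and then orthogonality conditionally on $\xi_l$:
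\[
\E|\Sigma_2|^2\le\sum_l\E|\xi_l|^2\Big(\sum_{k\ne l}\phi_{lk}\Big)^2=\sum_l\sum_{k\ne l}\E|\xi_l|^2\phi_{lk}^2\lesssim s .
\]
So \eqref{eq:test} gives $\alpha(Z)\gtrsim s$. Adding the three bounds finishes the proof.\qed

\section{Proof of Lemma \ref{lem:transfer}}\label{sec:transfer}

In this section $Z\in\mathcal S^n$ always satisfies $\|Z\|_1=1$, and $h_Z=\min\{|F_Z|,M\}$ for a level $M>0$. With $J=\operatorname{sign}(Z)$ we have
\[
F_Z(\xi)=\Phi(|Z|^{1/2}\xi),\qquad\Phi(v)=\frac{v^*Jv}{\sqrt{1+\|v\|^2}} .
\]
The function $\Phi$ is $3$-Lipschitz. By the product rule, its second and third derivatives are bounded, as real multilinear forms, by a universal constant.

We first prove a uniform estimate for one fixed weight. Applying contraction to a bounded Lipschitz function is the idea behind \cite{KM}. The additional step here is the classical Gaussian embedding of Euclidean space into $L_1$, which removes the dependence on the rank.

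\begin{lemma}\label{lem:deviation}
Let $\lambda:\C^n\to[0,B]$ be measurable, and let $t>0$. With probability at least $1-\exp(-2mt^2/(BM)^2)$, all $Z$ satisfy
\[
\frac1m\sum_{i=1}^m\lambda(\xi^{(i)})h_Z(\xi^{(i)})\ge\E\lambda h_Z-C\sqrt{\frac{\E\lambda^2\|\xi\|^2}{m}}-t .
\]
\end{lemma}

\begin{proof}
Write $\lambda_i=\lambda(\xi^{(i)})$, and let $\varepsilon_i$, $\varepsilon_{il}$ be independent random signs. By the bounded differences inequality and symmetrization, it suffices to show that
\begin{equation}\label{eq:rad}
\E\sup_Z\sum_i\varepsilon_i\lambda_ih_Z(\xi^{(i)})\lesssim\sqrt{m\,\E\lambda^2\|\xi\|^2}.
\end{equation}
Maurer's contraction inequality \cite{Maurer} states that, for $\ell$-Lipschitz functions $\psi_i:\R^2\to\R$ and any bounded set of arrays $(a_{il})\in\R^{m\times2}$,
\[
\E\sup_a\sum_i\varepsilon_i\psi_i(a_{i1},a_{i2})\le\sqrt2\,\ell\ \E\sup_a\sum_{i,l}\varepsilon_{il}a_{il}.
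\]
We have $h_Z(\xi)=\psi(\|Z_+^{1/2}\xi\|,\|Z_-^{1/2}\xi\|)$ for a $3$-Lipschitz function $\psi$ that does not depend on $Z$. Apply the inequality with $\psi_i=\lambda_i\psi(\cdot/\lambda_i)$, omitting the indices with $\lambda_i=0$. It bounds the left side of \eqref{eq:rad} by a constant times
\[
\E\sup_{P\succeq0,\ \Tr P\le1}\ \sum_i\varepsilon_i\lambda_i\|P^{1/2}\xi^{(i)}\| .
\]
If $g$ is a standard complex Gaussian vector, then $\|v\|=\sqrt\pi\,\E|\re(g^*v)|$ for all $v$. So for each such $P$,
\begin{align*}
\sum_i\varepsilon_i\lambda_i\|P^{1/2}\xi^{(i)}\|
&=\sqrt\pi\,\E_g\sum_i\varepsilon_i\lambda_i\big|\re\big((P^{1/2}g)^*\xi^{(i)}\big)\big|\\
&\le\sqrt\pi\sup_{\|u\|\le1}\sum_i\varepsilon_i\lambda_i|\re(u^*\xi^{(i)})|,
\end{align*}
because $\E\|P^{1/2}g\|\le1$. By the scalar contraction principle \cite[Section 4.2]{LT}, the last supremum has expectation at most
\[
\E\Big\|\sum_i\varepsilon_i\lambda_i\xi^{(i)}\Big\|\le\sqrt{m\,\E\lambda^2\|\xi\|^2}.\qedhere
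\]
\end{proof}

Next we show that a good weight can be found among the functions of boundedly many coordinates. A splitting into large and small coefficients, used for a different purpose, also appears in \cite{ADRT}. We write $\xi_S=(\xi_j)_{j\in S}$.

\begin{lemma}\label{lem:few}
For every $\alpha_0\in(0,1]$ there are $M$ and $k$, depending only on $\alpha_0$ and on an upper bound for $\tau$, with the following property. If $\alpha(Z)\ge\alpha_0$, then there is $S\subset[n]$ with $|S|\le k$ and
\[
\big\|\E[h_Z\mid\xi_S]\big\|_{L_2}\ge c_0\sqrt{\alpha_0}.
\]
Here $c_0>0$ is universal.
\end{lemma}

\begin{proof}
Let $v_j=|Z|^{1/2}e_j$ and $V=\sum_j\xi_jv_j$. Then $\sum_j\|v_j\|^2=1$ and $|F_Z|\le\|V\|$.

\emph{Step 1: choice of $M$.} Replace each $\xi_j$ by the centered version of $\xi_j\one_{\{|\xi_j|\le R\}}$, and call the resulting sum $V'$. Then $\E\|V-V'\|^2\le\tau(R)$. Expanding the fourth power gives $\E\|V'\|^4\le3+4R^2$. Since $(x-M)_+\le x^2/M$ for $x\ge0$,
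\[
\big\||F_Z|-h_Z\big\|_{L_2}\le\sqrt{\tau(R)}+\frac{\sqrt{3+4R^2}}{M}.
\]
Choose first $R$ and then $M$ so that the right side is at most $\sqrt{\alpha_0}/4$. Then $\E h_Z^2\ge\alpha_0/2$.

\emph{Step 2: Gaussian replacement.} Let $S=\{j:\|v_j\|^2>1/k\}$, so that $|S|\le k$. Put
\[
W=\sum_{j\notin S}\xi_jv_j,\qquad G=\sum_{j\notin S}g_jv_j,
\]
where the $g_j$ are independent centered Gaussian vectors in $\R^2=\C$ with the same covariance matrix as $\xi_1$. We claim that, for every $1$-Lipschitz $f:\R\to\R$ and every $u\in\C^n$,
\begin{equation}\label{eq:lindeberg}
\big|\E f(\Phi(u+W))-\E f(\Phi(u+G))\big|\le\delta_k,
\end{equation}
where $\delta_k\to0$ depends only on $k$ and on an upper bound for $\tau$.

To see this, mollify $f$ at scale $\eta\in(0,1]$. This changes $f$ by at most $\eta$, and afterwards the second and third derivatives of $f\circ\Phi$ are bounded by $C\eta^{-2}$. Following Lindeberg, replace the $\xi_j$ by the $g_j$ one at a time. The Taylor terms of order at most two have equal expectations. The remainder for an increment $x$ is at most $C\eta^{-2}\min\{\|x\|^2,\|x\|^3\}$. Splitting at $|\xi_j|=k^{1/4}$ and using $\|v_j\|\le k^{-1/2}$, we bound the left side of \eqref{eq:lindeberg} by
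\[
2\eta+C\eta^{-2}\big(\tau(k^{1/4})+k^{-1/4}\big).
\]
Optimizing over $\eta$ proves the claim.

\emph{Step 3: the Gaussian case.} Fix $u$, and let
\[
Y=\Phi(u+G),\quad Q=(u+G)^*J(u+G),\quad s=\sqrt{1+\|u\|^2},\quad\Theta=\sqrt{2(1+\|G\|^2)}.
\]
Since $s/\Theta\le\sqrt{1+\|u+G\|^2}\le s\Theta$, we have $|Y|\le|Q|\Theta/s$ and $|Q|\le|Y|s\Theta$. For polynomials of degree at most two in Gaussian variables, the $L_1$- and $L_8$-norms are equivalent up to a universal constant \cite[Chapter 5]{Janson}. This applies to $Q$ and to $\Theta^2$, and $\E\Theta^2\le4$. Hence
\[
\|Y\|_{L_4}\le\frac{\|Q\|_{L_8}\|\Theta\|_{L_8}}{s}\lesssim\frac{\|Q\|_{L_1}}s\le\|Y\|_{L_2}\|\Theta\|_{L_2}\lesssim\|Y\|_{L_2}.
\]
By the Paley--Zygmund inequality, $\Prob(|Y|\ge\|Y\|_{L_2}/2)\ge c$. For $f(x)=\min\{|x|,M\}$ we conclude that
\begin{equation}\label{eq:reverse}
\E f(Y)\gtrsim\min\{\|Y\|_{L_2},M\}\ge\|f(Y)\|_{L_2}.
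\end{equation}

\emph{Step 4: choice of $k$.} Condition on $\xi_S$ and take $u=\sum_{j\in S}\xi_jv_j$. Apply \eqref{eq:lindeberg} to $f$ and to $f^2/(2M)$, which are both $1$-Lipschitz. With \eqref{eq:reverse} we obtain
\[
\E[h_Z^2\mid\xi_S]\le C\big(\E[h_Z\mid\xi_S]+\delta_k\big)^2+2M\delta_k .
\]
Take expectations and use Step 1. The lemma follows once $k$ is so large that $2C\delta_k^2+2M\delta_k\le\alpha_0/4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Take $M$ and $k$ from Lemma \ref{lem:few}, and put $\delta=c_0\sqrt{\alpha_0}$ and $B=M/\delta$. For $|S|\le k$, let $\mathcal L_S$ be the set of $3$-Lipschitz functions $f:\C^S\to[0,M]$ with $\|f(\xi_S)\|_{L_2}\ge\delta$. We have $\Prob(\|\xi_S\|>r)\le k/r^2$ for all $r>0$. By the Arzel\`a--Ascoli theorem on a large ball, $\mathcal L_S$ therefore contains a $\delta/2$-net in $L_2$ whose size is at most some $N_0=N_0(k,M,\delta)$.

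Divide each element of each net by its $L_2$-norm. This gives a deterministic family of at most $N_0(n+1)^k$ weights $\lambda$, each satisfying
\[
0\le\lambda\le B,\qquad\E\lambda^2=1,\qquad\E\lambda^2\|\xi\|^2\le n+kB^2 .
\]
The last bound holds because $\lambda$ is independent of all but $k$ coordinates.

Apply Lemma \ref{lem:deviation} with $t=\delta/8$ to each weight, and apply Hoeffding's inequality to each $\lambda^2$. If the constants $C$ and $D$ in the assumption on $m$ are large enough, then the square root term in Lemma \ref{lem:deviation} contributes at most $\delta/8$. Moreover, the total failure probability is at most
\[
N_0(n+1)^k\Big(e^{-m\delta^2/(32B^2M^2)}+e^{-2m/B^4}\Big)\le e^{-m/D}.
\]
Outside the exceptional event, all weights in the family and all $Z$ satisfy
\begin{equation}\label{eq:good}
\frac1m\sum_i\lambda(\xi^{(i)})h_Z(\xi^{(i)})\ge\E\lambda h_Z-\frac\delta4,\qquad\frac1m\sum_i\lambda(\xi^{(i)})^2\le2 .
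\end{equation}

Now let $\alpha(Z)\ge\alpha_0$, and take $S$ from Lemma \ref{lem:few}. Since $\||Z|^{1/2}\|\le1$, the function $h_Z$ is $3$-Lipschitz. So $f_Z=\E[h_Z\mid\xi_S]$ belongs to $\mathcal L_S$. Let $f$ be an element of the net with $\|f-f_Z\|_{L_2}\le\delta/2$, and let $\lambda=f/\|f\|_{L_2}$. Then
\[
\E\lambda h_Z=\E\lambda f_Z\ge\|f\|_{L_2}-\delta/2\ge\delta/2 .
\]
By \eqref{eq:Fq}, \eqref{eq:good} and the Cauchy--Schwarz inequality,
\[
\frac1m\|\A(Z)\|_{\ell_1}\ge\frac1m\sum_ih_Z(\xi^{(i)})^2\ge\frac{\delta^2}{32}=\frac{c_0^2}{32}\,\alpha_0 .\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{lem:fitting}}\label{sec:fitting}

We use the following case of the theorem of Silverstein and Bai \cite{SB}, which requires only finite variance of the entries. Let $\sigma_1,\sigma_2,\dots$ be independent copies of a bounded real random variable $\sigma$, independent of the $\zeta^{(i)}$, and let
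\[
H=\frac1d\sum_{i=1}^m\sigma_i\,\zeta^{(i)}(\zeta^{(i)})^*,\qquad m/d\to T .
\]
For $\im z>0$, the normalized trace $d^{-1}\Tr(H-zI)^{-1}$ converges in probability to the unique $g$ with $\im g>0$ that solves
\begin{equation}\label{eq:SB}
z=-\frac1g+T\,\E\frac{\sigma}{1+\sigma g}.
\end{equation}

By a diagonal argument, it suffices to make the limit superior of the error in Lemma \ref{lem:fitting} arbitrarily small. After rescaling $t$ and $X$, we may assume $s=1$. Clipping $t$ to an interval $[1/M,M]$ with $M>1$ does not increase $(1-t)^2$. For large $M$, it changes $t^2$ arbitrarily little in $L_1$. So we may also assume $1/M\le t\le M$.

Put $\sigma_i=1/t_i-1$ and $g=1+\mathrm i\eta$ with $\eta>0$, and \emph{define} $z$ by \eqref{eq:SB}. As $\eta\to0$,
\begin{equation}\label{eq:eta}
\frac1{1+\sigma g}\to t\qquad\text{and}\qquad\frac\sigma{1+\sigma g}\to1-t
\end{equation}
uniformly. Consequently,
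\[
\frac{\im z}{\eta}=\frac1{|g|^2}-T\,\E\frac{\sigma^2}{|1+\sigma g|^2}\longrightarrow1-T\,\E(1-t)^2>0 .
\]
Fix $\eta$ so small that $\im z>0$. By uniqueness, $g$ is the limit in the theorem for this $z$. We set
\[
R=(H-zI)^{-1},\qquad X=\frac{\im z}{\eta d}\,R^*R\succeq0 .
\]

Write $\zeta=\zeta^{(1)}$. Let $R_1$ be the resolvent obtained by omitting the first summand of $H$, and let $U=d^{-1}\zeta^*R_1\zeta$. The matrix $R_1$ is independent of $\zeta$, and $\|R_1\|\le1/\im z$. Conditionally on $R_1$, the off-diagonal part of $U$ is centered with variance $O(1/d)$. The diagonal part differs from $d^{-1}\Tr R_1$ by an average of independent, centered and uniformly integrable variables. The theorem, applied to the other $m-1$ summands, therefore shows that $U\to g$ in probability.

The Sherman--Morrison formula gives $R\zeta=R_1\zeta/(1+\sigma_1U)$, and the resolvent identity gives $d^{-1}\|R_1\zeta\|^2=\im U/\im z$. Hence
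\[
\zeta^*X\zeta=\frac{\im U}{\eta\,|1+\sigma_1U|^2}.
\]
Since $|1+\sigma_1g|\ge1/M$, it follows that $\zeta^*X\zeta-|1+\sigma_1g|^{-2}\to0$ in probability. The convergence also holds in $L_1$, because $\zeta^*X\zeta\le\|\zeta\|^2/(d\eta\im z)$ and $\|\zeta\|^2/d$ is uniformly integrable. By exchangeability,
\[
\limsup_{d\to\infty}\ \E\,\frac1m\sum_{i=1}^m\big|(\zeta^{(i)})^*X\zeta^{(i)}-t_i^2\big|\le\E\big||1+\sigma g|^{-2}-t^2\big| .
\]
By \eqref{eq:eta}, the right side tends to zero with $\eta$.\qed

\end{document}
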